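\documentclass[a4paper,UKenglish]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{booktabs, fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the Lower Bound for Toeplitz
  Johnson-Lindenstrauss Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  By the Johnson-Lindenstrauss lemma, $\bigO(\eps^{-2}\lg N)$
  dimensions are enough to represent the distances between $N$ points
  of $\R^n$ with relative error $\eps$. Hinrichs and Vybíral suggested
  a fast embedding which flips the signs of the coordinates at random
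  and then applies a random $m\times n$ Toeplitz matrix. Freksen and
  Larsen showed that this embedding needs
  $m=\Omega(\eps^{-2}\lg^2(1/\delta))$ to preserve a norm with
  probability $1-\delta$, and $m=\Omega(\eps^{-2}\lg^2 N)$ to embed
  $N$ points when $n$ is large. Their proof estimates moments of
  growing order from both sides, by a counting argument and an
  encoding argument. We prove the same bounds with one application of
  Hölder's inequality to an explicit product weight. The only
  quantities to compute are the covariances and the third moment of
  squared sums of random signs.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An algorithm that depends only on the distances between its input
points can often be sped up by first moving the points to a space of
lower dimension. For Euclidean distances, the basic guarantee is due
to Johnson and Lindenstrauss~\cite{JL}:
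\begin{theorem}[Johnson-Lindenstrauss lemma]
  For $0<\eps<1/2$, every set $X$ of $N$ points in $\R^n$ admits a map
  $f:X\to\R^m$ with $m=\bigO(\eps^{-2}\lg N)$ and
  \begin{equation}
    \label{eq:jl}
    \left|\|f(x)-f(y)\|_2^2-\|x-y\|_2^2\right|\le\eps\|x-y\|_2^2
    \qquad\text{for all }x,y\in X.
  \end{equation}
\end{theorem}
This dimension is optimal for almost the whole range of
parameters~\cite{LN}. One usually obtains $f$ as a random linear map
that distorts any fixed vector with probability at most
$\delta=1/N^2$, so that a union bound covers all the differences
$x-y$.

\subsection{Time Complexity}
A dense matrix with independent entries gives such a map, but applying
it takes $\bigO(nm)$ operations. There are several faster
constructions.

\paragraph*{Fast and Sparse Transforms.}
Ailon and Chazelle~\cite{AC} compose random signs, a Hadamard matrix
and a sparse matrix, and reach the optimal dimension in time
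$\bigO(n\lg n+\eps^{-2}\lg^3N)$. Fandina, Høgsgaard and
Larsen~\cite{FHL} determined how sparse the last factor can be. For
inputs with few non-zero coordinates, the transform of Kane and
Nelson~\cite{KN} spends $\bigO(\eps^{-1}\lg N)$ time on each of them.

\paragraph*{Toeplitz Matrices.}
This paper concerns the construction of Hinrichs and
Vybíral~\cite{HV}. Draw independent Rademacher variables (uniform
signs) $t_{1-m},\dots,t_{n-1}$ and $d_1,\dots,d_n$, and put
\begin{equation}
  \label{eq:f}
  f(x)=\frac{1}{\sqrt m}TDx,\qquad
  T=(t_{j-i})_{1\le i\le m,\ 1\le j\le n},\qquad
  D=\operatorname{diag}(d_1,\dots,d_n).
\end{equation}
Reading the indices of $t$ modulo $n$ gives the partial circulant
version. The Fast Fourier Transform evaluates $f$ in time
$\bigO(n\lg m)$. Hinrichs and Vybíral proved that
$m=\bigO(\eps^{-2}\lg^3N)$ suffices, and Vybíral~\cite{V}, working
with Gaussian $t_a$, lowered the exponent from three to two.

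Freksen and Larsen~\cite{FL} proved that the exponent cannot go below
two. They apply the Paley-Zygmund inequality to a power of the
distortion of order $\Theta(\eps\sqrt m)$. This requires matching
estimates for the number of tuples of matrix entries that meet every
column and every diagonal an even number of times. The lower estimate
sorts half-tuples by their signatures, and the upper estimate encodes
and decodes a tuple along the cycles of a graph. Theirs is the only
earlier proof that we know of.

\paragraph*{Our Contribution.}
We give a proof of the main theorem of~\cite{FL} that needs neither of
these estimates, and no moment of order above three.
\begin{theorem}[Freksen and Larsen]
  \label{thm:one}
  Let $0<\eps\le1/4$, $0<\delta\le1/2$ and
  $n\ge\max\{2,16\eps\sqrt m\}$. If the map~\eqref{eq:f} satisfies
  \begin{equation*}
    \Pr\left[\left|\|f(x)\|_2^2-1\right|<\eps\right]>1-\delta
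  \end{equation*}
  for each unit vector $x\in\R^n$, then
  $m=\Omega(\eps^{-2}\lg^2(1/\delta))$.
\end{theorem}
We have spelled out conditions on $n$ and $\delta$ that are implicit
in~\cite{FL}.\footnote{The hard vector of~\cite{FL} also needs
  $\Theta(\eps\sqrt m)$ coordinates. Our condition on $n$ is automatic
  if $2\le m\le n$ and $\eps\le1/16$. Neither condition can be
  dropped. For $n=2$, Hoeffding's inequality shows that
  $m=\bigO(\eps^{-2}\lg(1/\delta))$ suffices. For $m=n=2$, the map $f$
  is an exact isometry with probability $1/2$, so any $\delta>1/2$ is
  achieved for every $\eps$.} Their bound for sets of points follows
as well:
\begin{theorem}[Freksen and Larsen]
  \label{thm:many}
  Let $0<\eps\le1/4$. Suppose that for each set $X$ of $N$ points in
  $\R^n$, the map~\eqref{eq:f} satisfies~\eqref{eq:jl} with
  probability $\Omega(1)$. Then $m=\Omega(\eps^{-2}\lg^2N)$ or
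  $m=\Omega(n/N)$.
\end{theorem}

The idea is as follows. Let $x$ be constant on its first $s$
coordinates and zero elsewhere. With probability $2^{-s}$ we have
$Dx=x$, and then each coordinate of $f(x)$ is a scaled sum of $s$
consecutive $t_a$. Cut the sequence of $t_a$ into about $m/s$ blocks
of length $s$, and give slightly more weight to outcomes in which the
block sums are large in absolute value. A tilt of size $\bigO(\eps)$
on each block raises the mean of $\|f(x)\|_2^2$ by $2\eps$, and costs
a factor $e^{-\bigO(\eps^2)}$ per block in probability. The total cost
is $2^{-s}e^{-\bigO(\eps^2m/s)}$, and the two factors balance at
$s\approx\eps\sqrt m$.

The hard vector, and the passage from one vector to $N$ vectors, are
taken from~\cite{FL}. Hinrichs and Vybíral~\cite{HV} already noted
that a constant vector is badly embedded if $D$ is omitted, and
conditioning on $Dx=x$ is familiar from lower bounds for the
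Ailon-Chazelle transform, see~\cite{FHL}. Bounding a tail from below
by a change of measure goes back to Cramér~\cite{C}. Our weight is a
variant of a Riesz product~\cite{R}, and such products are used
in~\cite{FLM}, for example, to bias averages of products of signs.
What we add is the choice of weight for this problem and the resulting
proof.

\section{Lower Bound for One Vector}
\label{sec:one}

Throughout, $f$ is the random map~\eqref{eq:f}, and for
$0<\eps\le1/4$ we write
\begin{equation*}
  k:=4\eps\sqrt m,\qquad s:=\max\{2,\lceil4k\rceil\}.
\end{equation*}
We prove the following tail bound, without trying to optimise the
constant.
\begin{theorem}
  \label{thm:tail}
  If $n\ge s$, then some unit vector $x\in\R^n$, supported on the
  first $s=\bigO(\sqrt m)$ coordinates, satisfies
  \begin{equation*}
    \Pr\left[\left|\|f(x)\|_2^2-1\right|>\eps\right]
    \ge\min\left\{1/2,\ 2^{-160k}\right\}.
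  \end{equation*}
\end{theorem}
For $\eps\sqrt m=\Omega(1)$, which is the range treated by the proof
in~\cite{FL}, this is their bound $2^{-\bigO(\eps\sqrt m)}$. Under the
hypotheses of Theorem~\ref{thm:one}, the probability on the left is
less than $\delta\le1/2$. Hence $160k>\lg(1/\delta)$, that is,
$m>(640\eps)^{-2}\lg^2(1/\delta)$. So Theorem~\ref{thm:one} follows
from Theorem~\ref{thm:tail}.

Our tool is Hölder's inequality with exponents $3$, $2$ and $6$: for
random variables $F\ge0$ and $Z$, and an event $A$,
\begin{equation}
  \label{eq:holder}
  \E[FZ\mathbf 1_A]\le\E[F^3]^{1/3}\,\E[Z^2]^{1/2}\,\Pr[A]^{1/6}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
  Assume first that $k\ge1$, so that $4\le4k\le s\le5k$. For
  convenience, extend $(t_a)$ to independent signs indexed by all the
  integers. For an interval $I$ of $s$ integers, define
  \begin{equation}
    \label{eq:Y}
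    Y_I:=\frac1s\Big(\sum_{a\in I}t_a\Big)^2-1
    =\frac2s\sum_{a,b\in I,\ a<b}t_at_b .
  \end{equation}
  The first expression shows that $Y_I\ge-1$, and the second that
  $\E[Y_I]=0$.

  Let $x:=(e_1+\dots+e_s)/\sqrt s$, where the $e_j$ are the standard
  basis vectors. The first $s$ entries in row $i$ of $T$ are the $t_a$
  with $a$ in the \emph{window} $W_i:=\{1-i,\dots,s-i\}$. Thus, on the
  event $d_1=\dots=d_s=1$, the distortion $\|f(x)\|_2^2-1$ equals
  \begin{equation*}
    Z:=\frac1m\sum_{i=1}^mY_{W_i}.
  \end{equation*}

  The union of the windows is an interval of $m+s-1$ integers. Cover
  it by $r\le m/s+2$ consecutive disjoint intervals $B_1,\dots,B_r$ of
  $s$ integers each, called \emph{blocks}. Define the weight
  \begin{equation*}
    F:=\prod_{j=1}^r\left(1+\theta Y_{B_j}\right),
    \qquad\text{where }\theta:=4\eps\le1.
  \end{equation*}
  The factors are independent, non-negative and of mean one, so
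  $F\ge0$ and $\E[F]=1$. We need three estimates.
  \begin{lemma}
    \label{lem:moments}
    For $k\ge1$ we have
    \begin{equation*}
      \E[FZ]\ge2\eps,\qquad
      \E[Z^2]\le(18\eps)^2,\qquad
      \E[F^3]\le e^{42k}.
    \end{equation*}
  \end{lemma}
  These are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.
  The outcomes with $Z\le\eps$ contribute at most $\eps\E[F]=\eps$ to
  $\E[FZ]$, so the lemma and~\eqref{eq:holder} give
  \begin{equation*}
    \eps\le\E[FZ\mathbf 1_{Z>\eps}]
    \le e^{14k}\cdot18\eps\cdot\Pr[Z>\eps]^{1/6}.
  \end{equation*}
  Since $Z$ is independent of $D$, we conclude that
  \begin{equation*}
    \Pr\left[\|f(x)\|_2^2-1>\eps\right]\ge2^{-s}\Pr[Z>\eps]
    \ge2^{-5k}\,18^{-6}\,e^{-84k}\ge2^{-160k}.
  \end{equation*}

  In the boundary case $k<1$, take $x:=(e_1+e_2)/\sqrt2$ instead. Then
  $m(\|f(x)\|_2^2-1)=\sum_{i=1}^md_1d_2t_{1-i}t_{2-i}$ is a sum of $m$
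  independent signs, as term $i$ is the first to involve $t_{1-i}$.
  Its values are spaced two apart, and each has probability at most
  $2^{-m}\binom{m}{\lfloor m/2\rfloor}\le\min\{1/2,1/\sqrt m\}$. The
  interval $[-\eps m,\eps m]$ contains at most one of them if
  $\eps m<1$, and at most $2\eps m$ of them otherwise. As
  $2\eps\sqrt m<1/2$, it has probability at most $1/2$ either way.
\end{proof}

\begin{remark}
  Only $m+s-1$ consecutive $t_a$ affect $f(x)$. If $n\ge m+s-1$, their
  indices are distinct modulo $n$, so Theorem~\ref{thm:tail} also
  holds for partial circulant matrices.
\end{remark}

It remains to prove Lemma~\ref{lem:moments}. A product of the $t_a$
has mean one if every index occurs an even number of times, and mean
zero otherwise. By~\eqref{eq:Y}, two intervals $I,J$ of $s$ integers
with $|I\cap J|=u$ therefore satisfy
\begin{equation}
  \label{eq:cov}
  \E[Y_IY_J]=\frac4{s^2}\binom u2=\frac{2(u^2-u)}{s^2}\le2.
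\end{equation}

\subsection{Lower Bounding \texorpdfstring{$\E[FZ]$}{E[FZ]}}
\label{sec:lower}

\begin{proof}[Proof of the first estimate]
  Fix a window $W$ and expand the product $F$ in $\E[FY_W]$. The
  constant term contributes $\E[Y_W]=0$. A product of two or more of
  the $Y_{B_j}$ also contributes zero, because each of its monomials
  has at least four distinct variables, while those of $Y_W$ have two.
  This leaves the linear terms. The window meets at most two blocks,
  say in $u$ and $v$ points with $u+v=s$. By~\eqref{eq:cov},
  $u^2+v^2\ge s^2/2$ and $s\ge4$,
  \begin{equation*}
    \E[FY_W]=\theta\sum_{j=1}^r\E[Y_{B_j}Y_W]
    =\theta\,\frac{2(u^2+v^2-s)}{s^2}
    \ge\theta\Big(1-\frac2s\Big)\ge2\eps.
  \end{equation*}
  Averaging over the $m$ windows gives $\E[FZ]\ge2\eps$.
\end{proof}

\subsection{Upper Bounding
  \texorpdfstring{$\E[Z^2]$ and $\E[F^3]$}{the Moments of Z and F}}
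\label{sec:upper}

\begin{proof}[Proof of the second estimate]
  Each window meets fewer than $2s$ windows, itself included.
  By~\eqref{eq:cov} and $s\le5k\le5k^2$,
  \begin{equation*}
    \E[Z^2]\le\frac{m\cdot2s\cdot2}{m^2}\le\frac{20k^2}{m}
    =320\eps^2\le(18\eps)^2. \qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of the third estimate]
  Three pairs $\{a,b\}$ use every index an even number of times
  exactly when they form a triangle. Hence
  $\E[Y_I^3]=(2/s)^3s(s-1)(s-2)\le8$, and
  \begin{equation*}
    \E[(1+\theta Y_I)^3]=1+3\theta^2\E[Y_I^2]+\theta^3\E[Y_I^3]
    \le1+14\theta^2.
  \end{equation*}
  Since $\theta^2m=k^2$, we have $\theta^2r\le k^2/s+2\le3k$. The
  blocks are independent, so
  $\E[F^3]\le e^{14\theta^2r}\le e^{42k}$.
\end{proof}

\section{Lower Bound for \texorpdfstring{$N$}{N} Vectors}
\label{sec:many}

For completeness we derive Theorem~\ref{thm:many}, using the shifting
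argument of~\cite{FL}. Suppose that $N\ge2$ and $n\ge5mN$. Since
$s\le4m$, Theorem~\ref{thm:tail} applies. Let $x$ be the vector it
provides, and put $q:=\min\{1/2,2^{-160k}\}$. For $0\le j\le N-2$,
obtain $x^{(j)}$ by moving the entries of $x$ forward by $5mj$
positions, and let
\begin{equation*}
  X:=\{0,x^{(0)},\dots,x^{(N-2)}\}.
\end{equation*}
The image $f(x^{(j)})$ has the same distribution as $f(x)$. It depends
only on variables $t_a$ and $d_a$ with $5mj-m<a\le5mj+4m$, and these
ranges are disjoint for different $j$. The $N-1$ images are therefore
independent. As $0\in X$ and $f(0)=0$, property~\eqref{eq:jl} forces
$\left|\|f(x^{(j)})\|_2^2-1\right|\le\eps$ for every $j$, which has
probability at most $(1-q)^{N-1}$. We have shown:
\begin{theorem}
  \label{thm:manytail}
  If $0<\eps\le1/4$, $N\ge2$ and $n\ge5mN$, then there is a set of $N$
  points in $\R^n$ on which $f$ satisfies~\eqref{eq:jl} with
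  probability at most $e^{-(N-1)q}$.
\end{theorem}
Now assume the hypothesis of Theorem~\ref{thm:many}. If $n<5mN$, then
$m=\Omega(n/N)$. Otherwise Theorem~\ref{thm:manytail} gives
$q=\bigO(1/N)$. Once $N$ exceeds a constant, this means that $q<1/2$,
and so $2^{-160k}=\bigO(1/N)$. Thus $k=\Omega(\lg N)$, or equivalently
$m=\Omega(\eps^{-2}\lg^2N)$, as Theorem~\ref{thm:many} asserts.

\end{document}
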